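\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dem}{dem}
\DeclareMathOperator{\cg}{cong}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tO}{\tilde{O}}

\title{Tree Sparsifiers in Near-Linear Time from Nested Fair Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{tree cut-sparsifier} of quality $\alpha$ represents all cuts of a graph by one
tree, with distortion at most $\alpha$. Agassy, Dorfman, and Kaplan, and independently
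Henzinger, M\"unk, and R\"acke, showed that quality $O(\log^2 n\log\log n)$ can be reached
in near-linear time.

We give a short proof of this theorem, which also removes the $\log\log n$ factor. Our tree
is a cut-sparsifier of quality $O(\log^2 n)$, and hence a flow-sparsifier and a
congestion-approximator of quality $O(\log^3 n)$.

We use the same two black boxes as those works: a balanced sparse cut routine and fair cuts.
Each cluster is split once, by a well-linked separator and $O(\log n)$ nested fair cuts.
There is no refinement phase and no backtracking, and the analysis is an induction on a
single inequality between cut values.
\end{abstract}

\section{Introduction}

Let $G=(V,E,c)$ be an undirected capacitated graph with $n$ vertices and $m$ edges, and let
$T$ be a capacitated tree whose leaves are the vertices of $G$. For $U\subseteq V$, let
$\delta(U)$ be the capacity of the cut $(U,V\setminus U)$ in $G$, and let $\lambda(U)$ be
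the least capacity of a cut of $T$ that separates $U$ from $V\setminus U$. The tree is a
\emph{cut-sparsifier} of quality $\alpha$ if
\[
  \delta(U)\le\lambda(U)\le\alpha\cdot\delta(U)\qquad\text{for all }U\subseteq V .
\]

Two related notions concern a multi-commodity demand $Q$ on $V$. Write $\cg_G(Q)$ for the
least congestion with which $Q$ can be routed in $G$, and $\dem_Q(U)$ for the total demand
separated by $U$. The tree is a \emph{flow-sparsifier} of quality $\alpha$ if
$\cg_T(Q)\le\cg_G(Q)\le\alpha\cg_T(Q)$ for all $Q$. A family of cuts is a
\emph{congestion-approximator} of quality $\alpha$ if, for all $Q$, the largest ratio
$\dem_Q(U)/\delta(U)$ in the family is at least $\cg_G(Q)/\alpha$.

Trees of polylogarithmic quality were discovered by R\"acke~\cite{Rac02} and first
constructed in polynomial time in~\cite{BKR03,HHR03}. R\"acke, Shah, and
T\"aubig~\cite{RST14} reached quality $O(\log^4 n)$ in almost-linear time, which
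Peng~\cite{Pen16} reduced to $\tO(m)$.\footnote{$\tO$ suppresses factors polylogarithmic in
$n$. Logarithms are to base $2$.} Agassy, Dorfman, and Kaplan~\cite[Theorem~1.1]{ADK26} and
Henzinger, M\"unk, and R\"acke~\cite{HMR25} then obtained, in time $\tO(m)$, quality
$O(\log^2 n\log\log n)$ for cuts and $O(\log^3 n\log\log n)$ for flows. We prove their
theorem in a slightly stronger form.

\begin{theorem}\label{thm:main}
Let $G$ have capacities in $[1,n^{O(1)}]$. A randomized algorithm running in time $\tO(m)$
outputs a tree $T$ with $O(n)$ nodes which, with high probability, is a cut-sparsifier of
$G$ of quality $O(\log^2 n)$. In that event $T$ is also a flow-sparsifier of quality
$O(\log^3 n)$, and the $O(n)$ cuts defined by its edges form a congestion-approximator of
quality $O(\log^3 n)$.
\end{theorem}

\subsection{Techniques}

The main difficulty in top-down constructions is that the boundary edges of a cluster may be
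poorly connected to each other inside it. In~\cite{ADK26} this is handled by alternating a
merge phase with a recursive refinement phase. In~\cite{HMR25} it is handled by \emph{bad
child events}, which revise the partition of the parent cluster. Both analyses must bound a
load on the boundary edges that grows multiplicatively over many steps. We avoid these
mechanisms as follows.

\smallskip\noindent\textbf{One Inequality.}
We bound $\lambda(U)$ directly, for each subset $U$ of a cluster, by \emph{twice} the
capacity from $U$ to the outside of the cluster, plus a multiple of the capacity from $U$ to
the rest of the cluster. The factor $2$ is the same at every level, so no load accumulates.

\smallskip\noindent\textbf{Layers.}
We do not try to make the boundary of a cluster well connected. We only sort the vertices
into $O(\log n)$ layers, according to the rate at which their boundary edges can be reached
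from a separator of the cluster. Each layer costs one fair cut.

\smallskip\noindent\textbf{Averaging Two Bounds.}
Within a layer, the tree can cut out either $U$ or its complement. We average the two
resulting bounds, with a weight given by the rate of the layer. This saves enough to pay for
the edges that the partition cuts.

\subsection{Further Background}

Our first step, Lemma~\ref{lem:separator}, is not new. It is the separator theorem
of~\cite[Theorem~3.1]{RST14}, with the sharper parameter of~\cite[Theorem~4.1]{ADK26}. We
include a short proof. It follows their scheme of shrinking the separator along sparse cuts,
and it ends with a trimming step in the manner of~\cite{SW19,LNPS23}.

The idea of sending flow from the separator to the boundary, and of adding the resulting
\emph{core} to the tree, is also from~\cite{RST14}. That paper and the merge phase
of~\cite{ADK26} do this at one fixed rate. Nested cuts for a varying sink capacity are
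familiar from lexicographic and parametric flows~\cite{Meg74,GGT89}. What we add is the use
of all rates at once, together with the averaging argument.

The proof takes three results from the literature: the balanced sparse cut routine
of~\cite{ADK25}, which descends from the cut-matching games of~\cite{KRV09,OSVV08}; fair
cuts~\cite{LNPS23}; and, for the statements about flows only, the flow-cut
gap~\cite{LLR95,AR98}. All three are used in~\cite{ADK26} as well. The fair cut algorithm
internally needs a congestion-approximator of some polylogarithmic quality, for
which~\cite{Pen16} or~\cite{LRW25} suffices.

\subsection{Related Work}

R\"acke and Shah~\cite{RS14} proved that cut-sparsifying trees of quality
$O(\log n\log\log n)$ exist, and they achieved $O(\log^{1.5}n\log\log n)$ in polynomial
time.

\paragraph{Recent Work.}
Hajiaghayi~\cite{Haj26} showed that the optimal quality is $\Theta(\log n)$ and achieved
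$O(\log n\sqrt{\log\log n})$ in polynomial time. Like ours, his analysis bounds $\lambda$
directly. Vaughn~\cite{Vau26} gave a faster construction of quality
$O(\log^2 n\log\log n)$ by modifying the hierarchy of~\cite{HMR25}; he too treats the
exterior boundary of a cluster by a separate fair cut. Henzinger, M\"unk, and
R\"acke~\cite{HMR26} combined their hierarchy with a better sparse cut routine and obtained
quality $O(\log n\log\log n\sqrt{(\log n)/\kappa})$ in expected time $\tO(m+n^{1+\kappa})$.
For $\kappa=\log\log n/\log n$ this is $O(\log^2 n\sqrt{\log\log n})$, the best previous
near-linear time bound known to us.

\section{Overview of Our Results and Techniques}

\subsection{Preliminaries}

We assume that $G$ has no isolated vertices, so $n\le 2m$. For disjoint $A,B\subseteq V$,
let $E(A,B)$ be the set of edges between them and $c(A,B)$ its capacity. For
$U\subseteq S\subseteq V$, put $\delta_S(U)=c(U,S\setminus U)$.

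A \emph{weight} on $S$ is a function $w:S\to\mathbb{R}_{\ge0}$. We write
$w(U)=\sum_{v\in U}w(v)$, and $w|_A$ for the weight that agrees with $w$ on $A$ and vanishes
elsewhere. Three weights recur:
\begin{itemize}
\item the \emph{boundary weight} of $S$, $\mu_S(v)=c(\{v\},V\setminus S)$, which satisfies
  $\delta(U)=\mu_S(U)+\delta_S(U)$;
\item for an edge set $F$, the capacity $\deg_F(v)$ of the edges of $F$ incident to $v$;
\item for a partition $\cP$ of $S$, the capacity $\deg_\cP(v)$ of the edges from $v$ to the
  other parts of $\cP$.
\end{itemize}

\begin{definition}[Linked weight]
A weight $w$ is \emph{$q$-linked in $G[S]$} if
$\min\{w(U),w(S\setminus U)\}\le q\,\delta_S(U)$ for all $U\subseteq S$. Equivalently,
$G[S]$ has expansion at least $1/q$ with respect to $w$.
\end{definition}

\begin{definition}[Hierarchical tree]
Consider a laminar family of nonempty subsets of $V$, called \emph{clusters}, that contains
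$V$ and all singletons. Its \emph{hierarchical tree} joins each cluster $X\ne V$ to the
smallest cluster that properly contains it, by an edge of capacity $\delta(X)$. It has at
most $2n-1$ nodes.
\end{definition}

The next two statements are standard. Their proofs are in Appendix~\ref{app}.

\begin{fact}\label{fact:tree}
In a hierarchical tree, the following hold for all $U,U'\subseteq V$:
\begin{enumerate}
\item $\lambda(U)\ge\delta(U)$, with equality if $U$ is a cluster or is empty;
\item $\lambda(U\triangle U')\le\lambda(U)+\lambda(U')$.
\end{enumerate}
\end{fact}

\begin{claim}\label{claim:flow}
If a hierarchical tree is a cut-sparsifier of quality $\alpha$, then it is a flow-sparsifier
of quality $O(\alpha\log n)$, and its clusters form a congestion-approximator of quality
$O(\alpha\log n)$.
\end{claim}

\subsection{Our Contribution}

We split each set $S$ into \emph{layers}, split the layers into \emph{pieces} of size at
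most $|S|/2$, and recur on the pieces. We show that, for some $q=O(\log n)$, every set $S$
in the recursion satisfies
\begin{equation}\label{eq:inv}
  \lambda(U)\le 2\mu_S(U)+4q\log|S|\cdot\delta_S(U)\qquad\text{for all }U\subseteq S .
\end{equation}
Since $\mu_V=0$, the case $S=V$ is the bound we want.

Here is why layers help. Summing~\eqref{eq:inv} over the pieces nearly gives~\eqref{eq:inv}
for $S$. The one unwanted term is $2h(U)$, where $h$ counts the edges between pieces. If $h$
is linked and $U$ is the lighter side, this term is $O(q\,\delta_S(U))$.

If $U$ is the heavier side, we can instead use
$\lambda(U\cap X)\le\delta(X)+\lambda(X\setminus U)$ for a cluster $X\subseteq S$. This pays
for the boundary of $X$ at price $1$ rather than $2$, and so saves $\mu_S(X)$. It also adds
an error of $4\mu_S(X\setminus U)$, which is affordable if $\mu_S|_X$ is linked together
with $h$. If only a $\theta$ fraction of $\mu_S|_X$ is linked, we use this bound with
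weight $\theta$ and still save $\theta\mu_S(X)$. The layers are chosen so that these savings
cover the unwanted term.

Section~\ref{sec:tools} states the algorithmic tools, Section~\ref{sec:partition} constructs
the layers and pieces, and Section~\ref{sec:charging} proves~\eqref{eq:inv}.

\section{Additional Preliminaries}\label{sec:tools}

Let $m_S$ be $|S|$ plus the number of edges incident to $S$. All nonzero weights below lie
in $[n^{-O(1)},n^{O(1)}]$. As usual, subroutines on $G[S]$ are run with the original $n$ as
their size parameter. Thus ``with high probability'' always means with probability
$1-n^{-C}$, for a constant $C$ of our choice.

\subsection{Expansion}

\begin{fact}\label{fact:transfer}
Suppose that $w$ is $q$-linked in $G[S]$ and that $w'(W)\le\alpha w(W)+\beta\delta_S(W)$ for
all $W\subseteq S$. Then $w'$ is $(\alpha q+\beta)$-linked in $G[S]$.
\end{fact}

\begin{proof}
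Given a cut of $S$, apply the hypothesis to the side $W$ of smaller $w$-weight.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.2]{ADK25}}]\label{thm:oracle}
Given $S$, a weight $w\ne0$ on $S$, and $\phi>0$, a randomized algorithm runs in time
$\tO(m_S)$ and, with high probability, correctly reports one of the following:
\begin{enumerate}
\item $w$ is $O(1/\phi)$-linked in $G[S]$;
\item a set $A\subseteq S$ for which $w(A)$ and $w(S\setminus A)$ are both
  $\Omega(w(S)/\log n)$;
\item a set $A\subseteq S$ for which $0<w(S\setminus A)\le w(S)/2$ and $w|_A$ is
  $O(1/\phi)$-linked in $G[A]$.
\end{enumerate}
In Cases 2 and 3, moreover,
$\delta_S(A)\le O(\phi\log n)\cdot\min\{w(A),w(S\setminus A)\}$.\footnote{The algorithm
accepts capacitated graphs, as discussed in~\cite[Section~1]{HMR25}. One may also
use~\cite[Theorem~1]{HMR26} with $\kappa=\Theta(1/\log n)$. Its weaker balance guarantee,
$\Omega(1/\log^5 n)$, affects only the number of rounds in Lemma~\ref{lem:separator}.}
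\end{theorem}

\begin{corollary}\label{cor:oracle}
Given $S$ and $w\neq0$, we can find in time $\tO(m_S)$, with high probability, either
\begin{enumerate}
\item[(i)] a cut of $S$ each of whose sides $X$ satisfies $w(X)=\Omega(w(S)/\log n)$ and
  $\delta_S(X)\le w(X)/4$, or
\item[(ii)] a set $A\subseteq S$ such that $w(S\setminus A)\le w(S)/10$ and $w|_A$ is
  $O(\log n)$-linked in $G[S]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $\phi=\Theta(1/\log n)$ so that the factor $O(\phi\log n)$ is at most $1/4$. Case 1
gives (ii) with $A=S$, and Case 2 gives (i). Case 3 gives (i) if $w(S\setminus A)>w(S)/10$.
Otherwise it gives (ii), because $\delta_A(U\cap A)\le\delta_S(U)$.
\end{proof}

\subsection{Fair Cuts}

An $(s,t)$-cut is \emph{$2$-fair} if some feasible $(s,t)$-flow uses at least half the
capacity of every cut edge, in the direction from the side of $s$ to the side of $t$.

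\begin{theorem}[{\cite[Theorem 1.3]{LNPS23}}]\label{thm:fair}
In an undirected graph with polynomially bounded capacity ratio, a $2$-fair $(s,t)$-cut can
be computed in near-linear time with high probability.
\end{theorem}

We use fair cuts only through two inequalities. Similar ones appear
in~\cite[Claim~1]{HMR26}.

\begin{lemma}\label{lem:fair}
Given $S$ and weights $a,b$ on $S$, a procedure \textsc{FairCut}$(S,a,b)$ finds in time
$\tO(m_S)$ a partition $(L,R)$ of $S$, possibly with an empty side, such that with high
probability
\begin{align}
  a(R)+c(L,R)&\le 2b(R),\label{eq:F1}\\
  b(W\cap L)+\deg_{E(L,R)}(W)&\le 4a(W)+4\delta_S(W)
  \qquad\text{for all }W\subseteq S.\label{eq:F2}
\end{align}
\end{lemma}

\begin{proof}
Add to $G[S]$ a source $s$ and a sink $t$. Join each $v\in S$ to $s$ with capacity $a(v)$
and to $t$ with capacity $b(v)$. Let $(L\cup\{s\},R\cup\{t\})$ be a $2$-fair cut, and
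consider a flow that witnesses this. At least $(a(R)+c(L,R))/2$ units enter $R$, and they
can leave only on edges to $t$. This gives~\eqref{eq:F1}.

Let $Y=W\cap L$. At least $(b(Y)+c(Y,R))/2$ units leave $Y$, and they can enter only from
$s$ or from $L\setminus Y$. Hence
\[
  b(Y)+c(Y,R)\le 2a(Y)+2c(Y,L\setminus Y).
\]
An edge of $E(L,R)$ that touches $W$ either has an endpoint in $Y$ or joins $W\cap R$ to
$L\setminus Y$, so $\deg_{E(L,R)}(W)\le 2c(Y,R)+c(W\cap R,L\setminus Y)$. The left side
of~\eqref{eq:F2} is therefore at most
\[
  4a(Y)+4c(Y,L\setminus Y)+c(W\cap R,L\setminus Y)\le 4a(W)+4c(W,L\setminus W)
  \le 4a(W)+4\delta_S(W).\qedhere
\]
\end{proof}

\section{The Partition Phase}\label{sec:partition}

Fix $S\subseteq V$ with $|S|\ge2$, and write $\mu=\mu_S$. This section proves the following.

\begin{theorem}\label{thm:partition}
In time $\tO(m_S)$ we can compute
\begin{itemize}
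\item a partition of $S$ into \emph{layers} $X_0,\dots,X_k$, some possibly empty, the last
  of which is called the \emph{core};
\item a partition $\cZ$ of $S$ into \emph{pieces}, each contained in a layer;
\item \emph{rates} $\theta_0,\dots,\theta_k\in[0,1]$ with $\theta_k=1$.
\end{itemize}
Put $h=\deg_\cZ$, and put $\nu(v)=\theta_j\mu(v)$ for $v\in X_j$. Let $F$ be the set of
edges that join two different pieces and do not have both endpoints in the core. With high
probability:
\begin{enumerate}
\item every piece has at most $|S|/2$ vertices;
\item $h+\nu$ is $q$-linked in $G[S]$, where $q=O(\log n)$ does not depend on $S$;
\item $4c(F)\le\nu(S)$.
\end{enumerate}
\end{theorem}

\subsection{A Linked Separator}

The first step ignores the boundary of $S$.

\begin{lemma}[cf.~\cite{RST14,ADK26}]\label{lem:separator}
In time $\tO(m_S)$ we can find, with high probability, a partition $\cP$ of $S$ into parts
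of size at most $|S|/2$ such that $\deg_\cP$ is $O(\log n)$-linked in $G[S]$.
\end{lemma}

\begin{proof}
Start with the partition into singletons, and write $f=\deg_\cP$ for the current partition.
To \emph{merge} a set $X$ with $|X|\le|S|/2$ is to remove its vertices from their parts and
make $X$ a new part, discarding empty parts. This preserves the size bound. The new weight
$f'$ satisfies
\begin{equation}\label{eq:merge}
  f'\le f|_{S\setminus X}+\deg_{E(X,S\setminus X)},
  \qquad\text{and so}\qquad f'(S)\le f(S\setminus X)+2\delta_S(X).
\end{equation}
We proceed in rounds. If $f=0$ we stop. Otherwise we apply Corollary~\ref{cor:oracle} to $f$.

In outcome (i), merge the side $X$ with fewer vertices. By~\eqref{eq:merge},
$f'(S)\le f(S)-f(X)/2\le(1-\Omega(1/\log n))f(S)$.

In outcome (ii), let $a=f|_A$, $b=f|_{S\setminus A}$, and
$(L,R)=\textsc{FairCut}(S,a,b)$. There are two cases.
\begin{itemize}
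\item If $|L|\le|S|/2$, merge $L$. By~\eqref{eq:merge} and~\eqref{eq:F1},
  \[ f'(S)\le b(R)+a(R)+2c(L,R)\le5b(R)\le f(S)/2. \]
\item Otherwise merge $R$ and stop. By~\eqref{eq:merge} and~\eqref{eq:F2}, every
  $W\subseteq S$ has
  \[ f'(W)\le a(W)+b(W\cap L)+\deg_{E(L,R)}(W)\le5a(W)+4\delta_S(W). \]
  Since $a$ is $O(\log n)$-linked, so is $f'$, by Fact~\ref{fact:transfer}.
\end{itemize}
Each round except the last shrinks $f(S)$ by a factor $1-\Omega(1/\log n)$. Initially
$f(S)\le n^{O(1)}$, and $f(S)<1$ forces $f=0$. So there are $O(\log^2 n)$ rounds.
\end{proof}

\subsection{Layering the Boundary}

Let $k=O(\log n)$ be the least positive integer with $2^k>\mu(S)$, and put $\tau_j=2^{j-k}$
for $0\le j\le k$. Algorithm~\ref{alg} peels off one layer at a time, doubling the sink
capacities at each step. The weights $f$ and $\mu$ stay fixed throughout the loop; they are
only restricted to $L_j$. Call a layer \emph{large} if it has more than $|S|/2$ vertices. At
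most one layer is large.

\begin{algorithm}[ht]
\caption{Partition of $S$}\label{alg}
\begin{algorithmic}[1]
\State Compute $\cP$ by Lemma~\ref{lem:separator}. Set $f\gets\deg_\cP$ and $L_0\gets S$.
\For{$j=0,\dots,k-1$}
  \State $(L_{j+1},X_j)\gets\textsc{FairCut}\bigl(L_j,\ f/k,\ \tau_{j+1}\mu/(16k)\bigr)$.
\EndFor
\State $X_k\gets L_k$.
\State Split the large layer, if there is one, into its nonempty intersections with the
parts of $\cP$.
\State Return these intersections and all other nonempty layers as the pieces.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Run Algorithm~\ref{alg}. The running time and Item 1 are immediate. Set $\theta_0=0$, and
for $j\ge1$ set
\[
  \theta_j=\begin{cases}
    \tau_j&\text{if $j=k$ or $X_j$ is large},\\
    \tau_j/k&\text{otherwise}.
  \end{cases}
\]
Then $\theta_k=1$ and $\sum_{j\ge1}\theta_j/\tau_j\le3$. For $j<k$, let
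$E_j=E(X_j,L_{j+1})$. These sets partition the edges between different layers.

\smallskip\noindent\emph{Item 2.}
Fix $W\subseteq S$ and put $B=f(W)+k\,\delta_S(W)$. For $j<k$, apply~\eqref{eq:F2} to the
subset $W\cap L_j$ of $L_j$ and multiply by $k$. Since $X_{j+1}\subseteq L_{j+1}$ and
$\delta_{L_j}(W\cap L_j)\le\delta_S(W)$, we get
\[
  \tfrac1{16}\,\tau_{j+1}\,\mu(W\cap X_{j+1})+k\deg_{E_j}(W)\le4B .
\]
An edge between two pieces either lies in some $E_j$ or joins two parts of $\cP$. Therefore
\[
  h(W)\le f(W)+\sum_{j<k}\deg_{E_j}(W)\le5B,
  \qquad
  \nu(W)=\sum_{j\ge1}\frac{\theta_j}{\tau_j}\cdot\tau_j\,\mu(W\cap X_j)\le3\cdot64B .
\]
So $(h+\nu)(W)\le197\bigl(f(W)+k\,\delta_S(W)\bigr)$. As $f$ is $O(\log n)$-linked and
$k=O(\log n)$, Fact~\ref{fact:transfer} gives Item 2.

\smallskip\noindent\emph{Item 3.}
For $j<k$, multiplying~\eqref{eq:F1} by $k$ and using $\tau_{j+1}=2\tau_j$ gives
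\begin{equation}\label{eq:pay}
  f(X_j)+k\,c(E_j)\le\tau_j\,\mu(X_j)/4 .
\end{equation}
Let $F_j$ consist of $E_j$ and the edges of $F$ with both endpoints in $X_j$. Then
$F=F_0\cup\dots\cup F_{k-1}$. If $X_j$ is not large, then $F_j=E_j$, so
$c(F_j)\le\tau_j\mu(X_j)/(4k)$ by~\eqref{eq:pay}. If $X_j$ is large, then
$c(F_j)\le c(E_j)+f(X_j)\le\tau_j\mu(X_j)/4$.

For $j\ge1$, both cases say that $c(F_j)\le\nu(X_j)/4$. For $j=0$, they give
$c(F_0)\le\tau_0\mu(S)<1$, so $F_0$ is empty. Summing over $j$ gives Item 3.
\end{proof}

\section{The Charging Scheme}\label{sec:charging}

Apply Theorem~\ref{thm:partition} to $V$, and then recursively to every piece with at least
two vertices. The set $V$, the nonempty layers, and the pieces form a laminar family that
contains all singletons. Let $T$ be its hierarchical tree.

\begin{theorem}\label{thm:charging}
Suppose that every application of Theorem~\ref{thm:partition} succeeds. Then~\eqref{eq:inv}
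holds for $S=V$ and for every piece $S$.
\end{theorem}

We first deduce the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The recursion has depth at most $\log n$, and the sets at any one depth are disjoint. Hence
the total time, including the computation of the capacities of $T$, is $\tO(m)$. There are
fewer than $n$ applications of Theorem~\ref{thm:partition}, so with high probability all of
them succeed. (We abort a run that exceeds the time bound.) Fact~\ref{fact:tree}(1)
and~\eqref{eq:inv} for $S=V$ then give
\[
  \delta(U)\le\lambda(U)\le4q\log n\cdot\delta(U)=O(\log^2 n)\cdot\delta(U)
\]
for all $U\subseteq V$. The remaining assertions follow from Claim~\ref{claim:flow}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:charging}}

We use induction on $|S|$. If $|S|=1$, then $\lambda(S)=\delta(S)=\mu_S(S)$ and
$\lambda(\emptyset)=0$, so~\eqref{eq:inv} holds.

Let $|S|\ge2$, and adopt the notation of Theorem~\ref{thm:partition}. Fix $U\subseteq S$ and
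put
\[
  W=S\setminus U,\qquad U_j=U\cap X_j,\qquad W_j=W\cap X_j,\qquad D=4q(\log|S|-1)\ge0 .
\]
Let $d_j$ be the capacity of the edges of $E(U,W)$ that lie inside a single piece of $X_j$.
Then $\sum_jd_j\le\delta_S(U)$. By Fact~\ref{fact:tree}(2),
$\lambda(U)\le\sum_j\lambda(U_j)$. We bound $\lambda(U_j)$ in two ways.

\paragraph{The direct bound.}
A piece $Z$ has boundary weight $\mu_Z=\mu+h$ on $Z$, and $4q\log|Z|\le D$ by Item 1. Apply
the induction hypothesis to $U\cap Z$ for each piece $Z\subseteq X_j$, and add the results
using Fact~\ref{fact:tree}(2). This gives
\begin{equation}\label{eq:A}
  \lambda(U_j)\le2\mu(U_j)+Dd_j+2h(U_j).
\end{equation}
The same inequality holds with $W_j$ in place of $U_j$.

\paragraph{The complementary bound.}
We have $U_j=X_j\triangle W_j$, and $X_j$ is a cluster or is empty. By Fact~\ref{fact:tree}
and by~\eqref{eq:A} for $W_j$,
\begin{align}
  \lambda(U_j)&\le\mu(X_j)+\delta_S(X_j)+2\mu(W_j)+Dd_j+2h(W_j)\notag\\
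  &=2\mu(U_j)+Dd_j+4\mu(W_j)+2h(W_j)+\delta_S(X_j)-\mu(X_j).\label{eq:B}
\end{align}

By Item 2, one of $U$ and $W$ has $(h+\nu)$-weight at most $q\,\delta_S(U)$.

\paragraph{Case 1: $(h+\nu)(U)\le q\,\delta_S(U)$.}
Summing~\eqref{eq:A} over $j$ gives $\lambda(U)\le2\mu(U)+(D+2q)\,\delta_S(U)$.

\paragraph{Case 2: $(h+\nu)(W)\le q\,\delta_S(U)$.}
Add $1-\theta_j$ times~\eqref{eq:A} to $\theta_j$ times~\eqref{eq:B}. Since
$\theta_j\mu=\nu$ on $X_j$, we obtain
\[
  \lambda(U_j)\le2\mu(U_j)+Dd_j+4(h+\nu)(W_j)+r_j-\nu(X_j),
  \qquad\text{where }r_j=2(1-\theta_j)h(X_j)+\theta_j\delta_S(X_j).
\]
For $j<k$ we have $\delta_S(X_j)\le h(X_j)=\deg_F(X_j)$, so $r_j\le2\deg_F(X_j)$. For the
core we have $\theta_k=1$, so $r_k=\delta_S(X_k)=\deg_F(X_k)$. By Item 3,
\[
  \sum_jr_j\le2\deg_F(S)=4c(F)\le\nu(S).
\]
Thus the terms $r_j-\nu(X_j)$ have a nonpositive sum, and
$\lambda(U)\le2\mu(U)+(D+4q)\,\delta_S(U)$.

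\medskip
Since $D+4q=4q\log|S|$, both cases give~\eqref{eq:inv}.\qed

\appendix
\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Fact~\ref{fact:tree}]
The value $\lambda(U)$ is the least capacity of the bichromatic edges in a $0/1$ coloring of
$T$ that gives color $1$ to $U$ and color $0$ to $V\setminus U$.

Fix such a coloring and an edge $uv$ of $G$ that crosses $U$. The tree path from $u$ to $v$
contains a bichromatic edge. The cluster below that edge contains exactly one of $u$ and
$v$, so the capacity of that edge includes $c(uv)$. Hence $\lambda(U)\ge\delta(U)$. If $U$
is a cluster, coloring exactly its subtree with $1$ gives equality. The empty set is
trivial.

For the second item, add optimal colorings for $U$ and $U'$ modulo $2$. The sum is a
coloring for $U\triangle U'$, and each of its bichromatic edges is bichromatic in one of the
summands.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:flow}]
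The flow-cut gap theorem~\cite{LLR95,AR98} states that
$\cg_G(Q)\le O(\log n)\cdot\max_U\dem_Q(U)/\delta(U)$, where $0/0$ is read as $0$.

Paths in $T$ are unique, so $\cg_T(Q)=\max_X\dem_Q(X)/\delta(X)$, with $X$ ranging over the
clusters. Each of these ratios is a lower bound on $\cg_G(Q)$, so $\cg_T(Q)\le\cg_G(Q)$.
Conversely, all demand separated by $U$ must cross the cheapest cut of $T$ that separates
$U$ from $V\setminus U$. Hence
\[
  \dem_Q(U)\le\cg_T(Q)\cdot\lambda(U)\le\alpha\cg_T(Q)\cdot\delta(U),
\]
and the flow-cut gap gives $\cg_G(Q)\le O(\alpha\log n)\cdot\cg_T(Q)$. By the formula for
$\cg_T(Q)$, this also proves that the clusters form a congestion-approximator.
\end{proof}

\end{document}
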